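\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{Stationary measures of exclusion processes\\ on recurrent networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exclusion process driven by a reversible kernel always has a family of explicit reversible measures. Whether it has other stationary measures has been decided for symmetric kernels, for positive recurrent kernels, and for several classes of essentially one-dimensional kernels. We prove that there are no others whenever the kernel is recurrent, on any countable set and with no assumption on the geometry or on the size of the reversing measure. The extremal stationary measures are then the reversible product measures, or their conditionings on a conserved particle number. This settles the null recurrent case and contains the classifications of Spitzer for recurrent symmetric kernels and of Liggett for positive recurrent and birth-and-death kernels. The proof rests on a bound, valid for every reversible kernel, on the number of discrepancies that the basic coupling annihilates at a site. The bound involves the square root of a capacity and comes from a comparison with a process fed by one reservoir. We apply the result to walkers on irregular graphs, planar lattice gases with site disorder, and random conductances. An example shows that reversibility cannot be dropped, even for positive recurrent kernels.
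\end{abstract}

\section{Introduction}

Which probability measures are stationary for the exclusion process
\begin{equation}\label{gen}
Lf(\eta)=\sum_{x,y\in V}p(x,y)\,[f(T_{xy}\eta)-f(\eta)]
\end{equation}
on a countable set $V$, when the one-particle kernel $p$ is reversible and recurrent? Here $\eta\subseteq V$ is the set of occupied sites. The map $T_{xy}$ moves a particle from $x$ to $y$ if $x$ is occupied and $y$ is empty, and does nothing otherwise.

Some stationary measures are explicit. If $\pi>0$ satisfies $\pi(x)p(x,y)=\pi(y)p(y,x)$, then the product measures $\nu_\lambda$ with
\begin{equation}\label{nu}
\nu_\lambda(x\in\eta)=\frac{\lambda\pi(x)}{1+\lambda\pi(x)},\qquad 0\le\lambda\le\infty,
\end{equation}
are reversible. The issue is whether the system can also sustain a steady state out of equilibrium by exchanging particles with infinity. A single recurrent walker cannot. With exclusion, however, jumps are blocked at rates that depend on unknown correlations.

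The question arises as soon as the medium is inhomogeneous. Simple random walk on a graph with unequal degrees is reversible but not symmetric. The same holds for the lattice gas with site disorder \cite{FM} and for walks among random conductances \cite{BDG}. In two dimensions these kernels are typically null recurrent.

The process was introduced by Spitzer \cite{S70}. For symmetric kernels its stationary measures were classified through duality by Liggett \cite{L73,L74a} and, in the recurrent case, by Spitzer \cite{S74}. Without symmetry, Jung \cite{J} lists three cases in which the classification had been achieved: reversible kernels that are positive recurrent for particles or for holes \cite{L74b,L76}, birth-and-death chains on the half-line \cite{L76}, and certain random walks on $\Z$ \cite{L76,BLM}. He then takes up the problem for reversible kernels. He solves it for asymptotically homogeneous mean-zero kernels on $\Z$, and for kernels such that $V$ is exhausted by finite sets whose boundaries have $\pi$-mass, or $1/\pi$-mass, tending to zero. Chayes and Liggett \cite{CL} study nearest-neighbor kernels on $\Z$ and decide when an i.i.d.\ environment admits nonreversible stationary measures. For homogeneous kernels on $\Z^d$ and on strips, see \cite{BL,ABBS}. As far as we know, the null recurrent reversible case has remained open outside these classes, even for simple random walk on a general recurrent graph of bounded degree.

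The existing methods stop short of it for definite reasons. Duality needs symmetry. The coupling proofs bound the annihilation of discrepancies inside a finite set by their flux through its boundary. That flux is shown to vanish either because the boundary is light or by a one-dimensional cancellation, whereas recurrence only provides a small Dirichlet energy. The relative entropy method of Holley and Stroock \cite{HS}, adapted to lattice gases in \cite{V}, does use energy, and works on $\Z$ and $\Z^2$ with uniformly controlled rates. Its boundary terms contain logarithms of conditional probabilities of the unknown measure, and the conductances do not control these where $\pi$ is small.

We prove that, for every reversible kernel, every site $o$ and every pair of initial configurations,
\begin{equation}\label{main}
\E[N_o(t)]\le 8\,t\sqrt{\kappa_o\,\gamma_o(t)},\qquad t>0
\end{equation}
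(Theorem~\ref{thm:bound}). The three quantities are as follows.
\begin{itemize}
\item $N_o(t)$ counts the jumps to $o$, up to time $t$, that annihilate two opposite discrepancies in the basic coupling.
\item $\kappa_o:=\sum_xp(x,o)$ is the total rate of attempted jumps to $o$.
\item $\gamma_o(t)$ is a capacity with time horizon $t$,
\begin{equation}\label{gamma}
\gamma_o(t):=\frac1{\pi(o)}\inf_{\varphi\in\Phi_o}\Big\{\En(\varphi)+\frac1t\sum_x\pi(x)\varphi(x)^2\Big\}.
\end{equation}
Here $\Phi_o$ is the set of finitely supported $\varphi:V\to[0,1]$ with $\varphi(o)=1$, and $\En$ is the Dirichlet form \eqref{energy}. As $t\to\infty$, $\gamma_o(t)$ tends to zero exactly when $p$ is recurrent.
\end{itemize}
From \eqref{main} we deduce the main result, Theorem~\ref{thm:class}: \emph{if $p$ is reversible and recurrent, for particles or for holes, then every stationary measure is reversible, and the extremal ones are explicit.} This contains the classifications in \cite{S74,L74b} and the birth-and-death case of \cite{L76}. The results of \cite{J,CL} on $\Z$ also cover some kernels that are transient for both particles and holes, which ours does not.

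The idea is to regard each annihilation at $o$ as the birth of a particle common to both configurations. These particles are compared with an exclusion process that starts empty and is perturbed only at $o$, by a reservoir. Entropy is applied to this auxiliary process, never to the unknown stationary measure. Its law has a monotone density, which gives the troublesome boundary terms a favorable sign. The preservation of monotone densities is familiar from the censoring inequality of Peres and Winkler \cite{PW}, and the entropy balance is that of \cite{HS}. The passage from absence of annihilations to the classification follows Liggett \cite{L76} and Jung \cite{J}.

Section~\ref{sec:models} describes three models that motivate the problem. Section~\ref{sec:results} proves the two theorems and examines their hypotheses. Section~\ref{sec:back} returns to the models.

We use the following conventions. The set $V$ is countably infinite. A \emph{kernel} is an irreducible matrix of rates $p(x,y)\ge0$, zero on the diagonal, that satisfies the standard condition
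\[
M:=\sup_x\sum_y\big(p(x,y)+p(y,x)\big)<\infty .
\]
It is \emph{recurrent} if the chain with these rates is. If $p$ is reversible, we write $c(x,y):=\pi(x)p(x,y)=c(y,x)$ and
\begin{equation}\label{energy}
\En(\varphi):=\sum_{\{x,y\}}c(x,y)\big(\varphi(x)-\varphi(y)\big)^2 ,
\end{equation}
with the sum over unordered pairs. Such a kernel is recurrent if and only if $\inf_{\varphi\in\Phi_o}\En(\varphi)=0$ \cite[Ch.~2]{LP}.

We construct the process from independent Poisson processes of \emph{arrows} $x\to y$ with rates $p(x,y)$, applying $T_{xy}$ at each arrow. The maps $T_{xy}$ preserve inclusion and the cardinality of finite sets. Running two configurations $\eta_t,\zeta_t$ with the same arrows gives the \emph{basic coupling}, a Feller process \cite[Ch.~VIII]{L85}. Two sites carry \emph{opposite discrepancies} if one lies in $\eta\setminus\zeta$ and the other in $\zeta\setminus\eta$. An arrow between two such sites is an \emph{annihilation}. The holes $V\setminus\eta_t$ form an exclusion process with kernel $p^*(x,y):=p(y,x)$. If $p$ is reversible, then $p^*$ is reversible for $1/\pi$, with conductances $c^*(x,y)=c(x,y)/(\pi(x)\pi(y))$. We write $\mu\preceq\mu'$ for stochastic domination, and $B+x$ for $B\cup\{x\}$ when $x\notin B$.

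\section{Three motivating models}\label{sec:models}

\subsection{Walkers on an irregular graph}
Take an infinite connected graph with bounded degrees $d_x$. Each particle tries, at rate one, to jump to a uniformly chosen neighbor, so that
\[
p(x,y)=1/d_x\quad(x\sim y),\qquad \pi(x)=d_x .
\]
The kernel is symmetric only if the graph is regular. Deleting edges of $\Z^2$, as in percolation, therefore destroys duality. Since $\pi$ and $1/\pi$ are bounded below, no boundary is light in the sense of \cite{J}.

\subsection{A lattice gas in an external potential}
Given energies $u:\Z^2\to\mathbb R$, let particles move with the Metropolis rates
\[
p(x,y)=\min\{1,e^{u(x)-u(y)}\}\quad(x\sim y),\qquad \pi(x)=e^{-u(x)} .
\]
The measures \eqref{nu} are the Fermi--Dirac distributions. A nonconstant linear potential gives a homogeneous asymmetric process, whose Bernoulli measures are stationary and carry a current. One would like to know which potentials forbid such states. Unbounded disorder is of particular interest, because it mixes very dilute regions with very crowded ones.

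\subsection{Random conductances}
Assign random conductances $c(x,y)>0$ to the edges of $\Z^2$ and put
\[
\pi(x)=\sum_{y\sim x}c(x,y),\qquad p(x,y)=c(x,y)/\pi(x).
\]
A strongly correlated instance is $c(x,y)=e^{\beta(h_x+h_y)}$, where $\beta>0$ and $h$ is the discrete Gaussian free field pinned at the origin. Biskup, Ding and Goswami \cite{BDG} proved that this walk is almost surely recurrent. Its conductances have no uniform bounds, so recurrence is the natural hypothesis under which to treat the particle system.

\section{Coupling results}\label{sec:results}

Let $p$ be reversible, and fix $o\in V$ and $b,d>0$. Add to the arrows two independent Poisson processes, of rates $b$ and $d$, at whose points the site $o$ is respectively filled and emptied. Let $\xi_t$ be the resulting process, started from $\xi_0=\emptyset$. It is a Markov chain on the finite subsets of $V$. It does not explode, because $|\xi_t|$ is bounded by a Poisson process and the jump rate from $A$ is at most $M|A|+b+d$. Put
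\[
\lambda:=\frac{b}{d\,\pi(o)},\qquad w(A):=\prod_{x\in A}\lambda\pi(x),
\]
and, for finite $U\subset V$ and $B\subseteq U$,
\[
m^U_t(B):=\P(\xi_t\cap U=B),\qquad g^U_t(B):=m^U_t(B)/w(B).
\]

\begin{lemma}\label{lem:mono}
For $t>0$, the function $g^U_t$ is positive and nonincreasing with respect to inclusion. In particular, $\P(x\in\xi_t)\le\lambda\pi(x)$ for every $x$.
\end{lemma}

\begin{proof}
Let $Q_t$ be the transition function of the chain. A particle can be added at any empty site by shifting particles along a path from $o$ and filling $o$. Hence $Q_t(\emptyset,A)>0$ for every finite $A$.

The rates satisfy detailed balance with respect to $w$. For jumps this is the reversibility of $p$, and for the reservoir it is the identity $d\lambda\pi(o)=b$. Since $w(\emptyset)=1$, it follows that $Q_t(\emptyset,A)=w(A)Q_t(A,\emptyset)$. Therefore
\[
g^U_t(B)=\sum_{C\subset V\setminus U\ \text{finite}}w(C)\,Q_t(B\cup C,\emptyset).
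\]
All the maps that drive the chain preserve inclusion, so $A\mapsto Q_t(A,\emptyset)$ is nonincreasing. Thus $g^U_t$ is nonincreasing too. For $U=\{x\}$ this gives $\P(x\in\xi_t)\le\lambda\pi(x)\P(x\notin\xi_t)$.
\end{proof}

Lemma~\ref{lem:mono} says that no conditioning can make a site fuller than it is in equilibrium. We use this to bound the mean number of particles that the reservoir injects.

\begin{lemma}\label{lem:flux}
For every $t>0$,
\[
b\int_0^t\P(o\notin\xi_s)\,ds\le 2t\Big(d+\frac bd\,\gamma_o(t)\Big).
\]
\end{lemma}

\begin{proof}
We use three elementary inequalities, the first for positive and the others for nonnegative numbers:
\begin{gather}
(\alpha-\beta)\log(\alpha/\beta)\ge4(\sqrt\alpha-\sqrt\beta)^2,\label{i1}\\
\alpha-\beta\le2\sqrt\alpha\,|\sqrt\alpha-\sqrt\beta|,\label{i2}\\
\Big(\sqrt{\textstyle\sum_i\alpha_i}-\sqrt{\textstyle\sum_i\beta_i}\Big)^2\le\sum_i(\sqrt{\alpha_i}-\sqrt{\beta_i})^2 .\label{i3}
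\end{gather}
The time index is omitted where possible. For finite $U$, distinct $x,y\in V$ and $B\subseteq U\setminus\{x,y\}$, define
\begin{align*}
a^U_{xy}(B)&:=p(x,y)\,\P\big(x\in\xi,\ y\notin\xi,\ \xi\cap(U\setminus\{x,y\})=B\big),\\
D^U_{xy}&:=\sum_B\Big(\sqrt{a^U_{xy}(B)}-\sqrt{a^U_{yx}(B)}\Big)^2,\\
R&:=\Big(\sqrt{b\,\P(o\notin\xi)}-\sqrt{d\,\P(o\in\xi)}\Big)^2 .
\end{align*}
By \eqref{i3}, $D^U_{xy}$ is nondecreasing in $U$. By Lemma~\ref{lem:mono},
\begin{equation}\label{Dbound}
D^U_{xy}\le p(x,y)\P(x\in\xi)+p(y,x)\P(y\in\xi)\le2\lambda c(x,y).
\end{equation}

\emph{Step 1: entropy balance in a finite set.} For finite $U\ni o$, let
\[
H^U(t):=\sum_{B\subseteq U}m^U_t(B)\log g^U_t(B).
\]
Then $H^U(0)=0$, and Jensen's inequality gives
\begin{equation}\label{Hlow}
H^U(t)\ge-\log\sum_{B\subseteq U}w(B)=-\sum_{x\in U}\log(1+\lambda\pi(x))\ge-\lambda\sum_{x\in U}\pi(x).
\end{equation}
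The transitions that change $\xi\cap U$ have total rate at most $M|U|+b+d$. Hence $H^U$ is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$. Its derivative is the absolutely convergent sum, over these transitions, of the probability flow times the increment of $\log g^U$. There are three kinds of terms.

For a pair $\{x,y\}\subseteq U$ with $c(x,y)>0$, we have $a^U_{xy}(B)=\lambda c(x,y)w(B)g^U(B+x)$. By \eqref{i1}, the pair contributes
\[
-\sum_B\big(a^U_{xy}(B)-a^U_{yx}(B)\big)\log\frac{a^U_{xy}(B)}{a^U_{yx}(B)}\le-4D^U_{xy}.
\]

For the reservoir, the flows between $B$ and $B+o$ are $b\,m^U(B)=b\,w(B)g^U(B)$ and $d\,m^U(B+o)=b\,w(B)g^U(B+o)$. By \eqref{i1} and \eqref{i3}, their total contribution is at most $-4R$.

A pair with $x\in U$ and $y\notin U$ contributes
\[
\sum_B\big(a^U_{xy}(B)-a^U_{yx}(B)\big)\,\ell(B),\qquad \ell(B):=\log\frac{g^U(B)}{g^U(B+x)} .
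\]
Lemma~\ref{lem:mono} gives $\ell(B)\ge0$. Moreover,
\[
a^U_{xy}(B)\le p(x,y)\,m^U(B+x)=\lambda c(x,y)\,m^U(B)\,e^{-\ell(B)} .
\]
Since $\ell^2e^{-\ell}\le1$ for $\ell\ge0$, we get $\sum_Ba^U_{xy}(B)\ell(B)^2\le\lambda c(x,y)$. By \eqref{i2} and the Cauchy--Schwarz inequality, the contribution of the pair is at most $2(\lambda c(x,y)D^U_{xy})^{1/2}$. Altogether,
\begin{equation}\label{balance}
\frac{dH^U}{dt}\le-4R-4\sum_{\{x,y\}\subseteq U}D^U_{xy}+2\sum_{x\in U,\ y\notin U}\sqrt{\lambda c(x,y)D^U_{xy}} .
\end{equation}

\emph{Step 2: averaging over level sets.} Fix $\varphi\in\Phi_o$. For $0\le r<1$, the set $U_r:=\{\varphi>r\}$ is finite and contains $o$. Define
\[
\mathcal H(t):=\int_0^1H^{U_r}(t)\,2r\,dr ,
\]
which is a finite convex combination of the functions $H^U$. Label each pair $\{x,y\}$ so that $\varphi(x)\ge\varphi(y)$, and put
\[
\delta:=\varphi(x)-\varphi(y),\qquad W:=\{v:\varphi(v)>0,\ \varphi(v)\ge\varphi(y)\},\qquad D:=D^W_{xy}.
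\]
For $r<\varphi(y)$ the pair lies in $U_r$, and $U_r\supseteq W$, so $D^{U_r}_{xy}\ge D$. For $\varphi(y)\le r<\varphi(x)$ it crosses the boundary of $U_r$, and $U_r\subseteq W$, so $D^{U_r}_{xy}\le D$. For larger $r$ it does not appear in \eqref{balance}. Its contribution to the average of the right side of \eqref{balance} is therefore at most
\[
-4\varphi(y)^2D+2\big(2\varphi(y)\delta+\delta^2\big)\sqrt{\lambda c(x,y)D} .
\]
Now $4\varphi(y)\delta\sqrt{\lambda c(x,y)D}\le4\varphi(y)^2D+\lambda c(x,y)\delta^2$. By \eqref{Dbound}, the contribution is at most $(1+2\sqrt2)\lambda c(x,y)\delta^2\le4\lambda c(x,y)\delta^2$. Summing over pairs yields
\[
\frac{d\mathcal H}{dt}\le-4R+4\lambda\En(\varphi).
\]
We have $\mathcal H(0)=0$, and \eqref{Hlow} gives $\mathcal H(t)\ge-\lambda\sum_x\pi(x)\varphi(x)^2$. Integrating in time and taking the infimum over $\varphi$, we obtain
\[
\int_0^tR(s)\,ds\le\lambda\pi(o)\,t\,\gamma_o(t)=\frac bd\,t\,\gamma_o(t).
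\]
Finally, $\sqrt{b\,\P(o\notin\xi)}\le\sqrt d+\sqrt R$, so that $b\,\P(o\notin\xi)\le2d+2R$. The claim follows.
\end{proof}

It remains to relate the reservoir to the basic coupling. Annihilations occur at times about which we know nothing, but they can only create particles at $o$. A reservoir that keeps $o$ occupied makes most of these creations redundant.

\begin{lemma}\label{lem:compare}
Let $b=\kappa_o$ and $d>0$. For any initial law of $(\eta_0,\zeta_0)$, independent of the Poisson processes,
\[
\E[N_o(t)]\le2\kappa_o\int_0^t\P(o\notin\xi_s)\,ds .
\]
\end{lemma}

\begin{proof}
Drive $\eta_t$, $\zeta_t$ and $\xi_t$ with the same arrows. Define a finite set $\chi_t$, with $\chi_0=\emptyset$, as follows. At each arrow $x\to y$ apply $T_{xy}$ to $\chi$. If $y=o$ and the arrow is an annihilation for $(\eta,\zeta)$, then also add $o$ to $\chi$. Only finitely many arrows affect $\chi$ or $\xi$ in a bounded time interval.

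By induction over these arrows, $\chi_t\subseteq\eta_t\cap\zeta_t$. Indeed, $T_{xy}$ preserves inclusion, and after an annihilation $x\to o$ the site $o$ belongs to both $\eta$ and $\zeta$. Just before that annihilation, neither $x$ nor $o$ belongs to $\eta\cap\zeta$, so neither belongs to $\chi$. The added particle is therefore new, and
\[
N_o(t)=|\chi_t|\le|\chi_t\cup\xi_t| .
\]

Applying the same map $T=T_{xy}$ to both sets cannot increase $|\chi\cup\xi|$. This is because $T$ preserves cardinalities and $T(\chi\cap\xi)\subseteq T\chi\cap T\xi$. Emptying $o$ in $\xi$ cannot increase it either. Thus $|\chi\cup\xi|$ can grow only at a filling time or at an arrow pointing to $o$, and then by at most one. In both cases $o\notin\xi$ just before that time, since an arrow pointing to $o$ never empties $o$. Filling times and arrows pointing to $o$ each occur at rate $\kappa_o$. Taking expectations proves the lemma.
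\end{proof}

Lemmas~\ref{lem:flux} and~\ref{lem:compare}, with $b=\kappa_o$ and $d=\sqrt{\kappa_o\gamma_o(t)}$, give the bound announced in the Introduction. Note that $d>0$, because $\gamma_o(t)\ge1/t$.

\begin{theorem}\label{thm:bound}
Let $p$ be a reversible kernel. For every $o\in V$, every $t>0$ and every initial law of the basic coupling,
\[
\E[N_o(t)]\le8\,t\sqrt{\kappa_o\,\gamma_o(t)} .
\]
\end{theorem}

In a stationary state, annihilations occur at a constant rate. For a recurrent kernel, Theorem~\ref{thm:bound} forces this rate to be zero.

\begin{lemma}\label{lem:order}
Let $p$ be reversible, with $p$ or $p^*$ recurrent. Then every stationary law $\Gamma$ of the basic coupling satisfies
\[
\Gamma(\eta\subseteq\zeta\ \text{or}\ \zeta\subseteq\eta)=1 .
\]
Consequently, any two extremal stationary measures of the exclusion process are comparable under $\preceq$.
\end{lemma}

\begin{proof}
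Passing to complements turns the basic coupling for $p$ into the one for $p^*$. We may therefore assume that $p$ is recurrent. Let $O_{xy}$ be the event that $x$ and $y$ carry opposite discrepancies. Started from $\Gamma$,
\[
\E[N_o(t)]=t\sum_xp(x,o)\,\Gamma(O_{xo}).
\]
Since $\gamma_o(t)\to0$ for every $o$, Theorem~\ref{thm:bound} gives $\Gamma(O_{xy})=0$ whenever $x$ and $y$ are neighbors in the graph $\{c>0\}$.

Suppose that $\Gamma(O_{xy})>0$ for some pair, and choose one at minimal graph distance $n\ge2$. Let $v$ be the neighbor of $x$ on a shortest path to $y$. On $O_{xy}$, almost surely $v$ is not a discrepancy, since it would be opposite to $x$ or to $y$. If $v$ is empty in both configurations, an arrow $x\to v$ moves the discrepancy from $x$ to $v$. If $v$ is occupied in both, an arrow $v\to x$ does so. With positive probability, the required arrow is the only one touching $\{x,v,y\}$ during $[0,1]$. By stationarity $\Gamma(O_{vy})>0$, which contradicts minimality. This proves the first claim.

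Now let $\mu,\mu'$ be extremal stationary measures. Start the basic coupling from $\mu\otimes\mu'$, and let $\Gamma$ be a weak limit point of the time averages of its law. Then $\Gamma$ is stationary, with marginals $\mu$ and $\mu'$. If the event $F:=\{\eta\subseteq\zeta\}$ has probability zero, the first claim gives $\mu'\preceq\mu$.

Otherwise, consider the restriction of $\Gamma$ to $F$. Since $F$ is absorbing, this restriction evolves into a measure of the same mass that is carried by $F$ and bounded by $\Gamma$. It is therefore stationary. The marginals of $\Gamma(\,\cdot\mid F)$ are thus stationary and bounded by constant multiples of $\mu$ and $\mu'$. By extremality they equal $\mu$ and $\mu'$. Hence $\mu\preceq\mu'$.
\end{proof}

To complete the classification we recall what is known about the reversible measures. The measures $\nu_0$ and $\nu_\infty$ are the point masses at $\emptyset$ and $V$, and are extremal. For $0<\lambda<\infty$, the behavior of $\nu_\lambda$ depends on
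\[
\Sigma:=\sum_{x\in V}\frac{\pi(x)}{(1+\pi(x))^2} .
\]
The following facts hold for every reversible kernel. They are stated in the references for stochastic kernels, to which ours reduce by rescaling time and adding diagonal entries.

\begin{itemize}
\item[(F1)] If $\Sigma=\infty$, then each $\nu_\lambda$ is an extremal stationary measure \cite[Theorem 2.1]{J}.
\item[(F2)] Let $\Sigma<\infty$ and $K:=\{x:\pi(x)\ge1\}$. Each $\nu_\lambda$ with $0<\lambda<\infty$ is carried by the countable set $\Omega$ of configurations that differ from $K$ at finitely many sites. Let $\Omega_n$ be the nonempty level sets in $\Omega$ of $|\eta\setminus K|-|K\setminus\eta|$. On each $\Omega_n$ the process is an irreducible positive recurrent chain. Its stationary law is $\nu^{(n)}:=\nu_\lambda(\,\cdot\mid\Omega_n)$, which is reversible, extremal and independent of $\lambda$ (see \cite{L76}, \cite[Sec.~VIII.2]{L85} and \cite[Sec.~1]{J}).
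\end{itemize}

\begin{theorem}\label{thm:class}
Let $p$ be a reversible kernel, and suppose that $p$ or $p^*$ is recurrent. Then every stationary measure of the exclusion process \eqref{gen} is reversible. The extremal stationary measures are exactly
\begin{itemize}
\item[(i)] the measures $\nu_\lambda$, $0\le\lambda\le\infty$, if $\Sigma=\infty$;
\item[(ii)] the measures $\nu^{(n)}$, together with $\nu_0$ and $\nu_\infty$, if $\Sigma<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The listed measures are extremal by (F1) and (F2). Let $\mu$ be any extremal stationary measure. By Lemma~\ref{lem:order}, it is comparable with each of them.

In case (i), consider the sets $\{\lambda:\nu_\lambda\preceq\mu\}$ and $\{\lambda:\mu\preceq\nu_\lambda\}$. They are closed, because $\lambda\mapsto\nu_\lambda$ is weakly continuous. They contain $0$ and $\infty$ respectively, and they cover $[0,\infty]$. By connectedness they intersect, so $\mu=\nu_\lambda$ for some $\lambda$.

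In case (ii), each $\nu_\lambda$ with $0<\lambda<\infty$ is a mixture of the $\nu^{(n)}$. If $\nu^{(n)}\preceq\mu$ for all $n$, then $\nu_\lambda\preceq\mu$ for all such $\lambda$, so $\mu=\nu_\infty$. Likewise, if $\mu\preceq\nu^{(n)}$ for all $n$, then $\mu=\nu_0$. In the remaining case, $\nu^{(k)}\preceq\mu\preceq\nu^{(n)}$ for some $k$ and $n$. The first inequality makes $K\setminus\eta$ finite $\mu$-almost surely, and the second does the same for $\eta\setminus K$. Thus $\mu$ is carried by $\Omega$. By (F2) it is a mixture of the $\nu^{(j)}$, and by extremality it is one of them.

The stationary measures form a compact convex metrizable set. By Choquet's theorem each is a mixture of the listed measures, and hence reversible.
\end{proof}

Limit points of time averages are stationary. Theorem~\ref{thm:class} therefore shows that, from any initial law, the time-averaged law of the process approaches the set of mixtures of the listed measures. The next two examples show that neither hypothesis of the theorem can simply be removed.

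\begin{example}
On $\Z$, let $p(x,x+1)=q$ and $p(x,x-1)=1-q$, with $1/2<q<1$. This kernel is reversible for $\pi(x)=(q/(1-q))^x$, and both $p$ and $p^*$ are transient. The Bernoulli measure of density $\rho\in(0,1)$ is stationary. It carries the current $(2q-1)\rho(1-\rho)$, so it is not reversible.
\end{example}

\begin{example}
For a positive recurrent reversible kernel, $\sum_x\pi(x)<\infty$. Theorem~\ref{thm:class} then says, as in \cite{L74b}, that under any stationary measure the configuration is almost surely finite or equal to $V$. This fails without reversibility.

Let $V=\{0,1,\dots\}\times\{+,-\}$. Give rate $1$ to the jumps
\[
(k,+)\to(k+1,+),\qquad (k+1,-)\to(k,-),\qquad (k,+)\to(k,-),
\]
and rate $1/2$ to the jump $(0,-)\to(0,+)$. A single particle runs outward on the lane $+$ for a geometric number of steps and then returns on the lane $-$. The kernel is therefore irreducible and positive recurrent.

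Start with the lane $+$ empty and the lane $-$ full. Particles enter the lane $+$ only at its first site, at rate at most $1/2$. They move outward by exclusion and may be removed. Using the same arrows, they are dominated by the totally asymmetric exclusion process on the half-line with entry rate $1/2$. For that process the Bernoulli measure of density $1/2$ is stationary \cite{L75}. So the particles on the lane $+$ are at all times dominated by this Bernoulli measure.

The holes on the lane $-$ obey the same description and the same bound. Both bounds pass to any limit point of the time averages. Such a limit point is a stationary measure with, almost surely, infinitely many particles and infinitely many holes.
\end{example}

\section{Back to the models}\label{sec:back}

To apply Theorem~\ref{thm:class}, one only has to check a property of a single walker.

\subsection{Walkers on an irregular graph (continued)}
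Here $\Sigma=\infty$. On every recurrent graph of bounded degree, the stationary measures are therefore exactly the mixtures of the product measures with marginals
\[
\frac{\lambda d_x}{1+\lambda d_x},\qquad 0\le\lambda\le\infty .
\]
Deleting edges decreases $\En$, so this covers every infinite connected subgraph of $\Z^2$. In particular, it covers the supercritical percolation cluster.

Theorem~\ref{thm:class} also contains the birth-and-death case of \cite{L76}, including transient chains. On the half-line, the resistances of an edge $\{x,y\}$ for particles and for holes satisfy
\[
\frac1{c(x,y)}+\frac1{c^*(x,y)}\ge\frac{2\sqrt{\pi(x)\pi(y)}}{c(x,y)}=\frac2{\sqrt{p(x,y)p(y,x)}}\ge\frac2M .
\]
One of the two series of resistances thus diverges, and $p$ or $p^*$ is recurrent.

\subsection{Planar media with disorder}
For the other two models we use a well-known first-moment criterion for recurrence.

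\begin{proposition}\label{prop:planar}
Let $p$ be a random reversible nearest-neighbor kernel on $\Z^2$. Suppose that
\[
\sup_{x\sim y}\E[c(x,y)]<\infty\qquad\text{or}\qquad\sup_{x\sim y}\E[c^*(x,y)]<\infty .
\]
Then the conclusions of Theorem~\ref{thm:class} hold almost surely.
\end{proposition}

\begin{proof}
Simple random walk on $\Z^2$ is recurrent. Hence there are deterministic $\varphi_n\in\Phi_0$ with $\sum_{x\sim y}(\varphi_n(x)-\varphi_n(y))^2\to0$. Under the first hypothesis $\E[\En(\varphi_n)]\to0$. Fatou's lemma gives $\liminf_n\En(\varphi_n)=0$ almost surely, so $p$ is recurrent. Under the second hypothesis the same argument applies to $p^*$.
\end{proof}

For the lattice gas,
\[
c(x,y)=\min\{e^{-u(x)},e^{-u(y)}\},\qquad c^*(x,y)=\min\{e^{u(x)},e^{u(y)}\}.
\]
All stationary measures are therefore reversible for every potential that is bounded above or bounded below. The same holds almost surely for a random potential with $\sup_x\E[e^{u(x)}]<\infty$ or $\sup_x\E[e^{-u(x)}]<\infty$. This includes Gaussian disorder with bounded means and variances and arbitrary correlations.

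For the conductance model, Proposition~\ref{prop:planar} applies whenever the conductances have bounded means, with no independence assumption. For the conductances $e^{\beta(h_x+h_y)}$ the means are unbounded. In that case the recurrence theorem of \cite{BDG} and Theorem~\ref{thm:class} give the classification almost surely, for every $\beta>0$.

\section{Conclusion}
For a reversible kernel, recurrence of one particle or of one hole is enough to exclude every stationary state out of equilibrium. The proof reduces this to the fact that a single reservoir cannot keep injecting particles into a recurrent network at a rate bounded away from zero, once its removal rate is small. Several questions are not answered here.
\begin{itemize}
\item Theorem~\ref{thm:class} identifies the possible limits of time averages. It does not say which mixture arises from a given initial law.
\item Recurrence is not necessary, as the symmetric walk on $\Z^3$ shows. A description of the transient reversible kernels that admit nonreversible stationary measures would have to involve more than capacity.
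\item Doubly stochastic kernels also have explicit stationary product measures. We do not know whether recurrence alone makes these the only extremal ones. Lemma~\ref{lem:compare} remains valid for such kernels, but the proof of Lemma~\ref{lem:flux} uses detailed balance.
\end{itemize}

\end{document}
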